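\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\sm}{\setminus}

\title{An inverse theorem for second neighborhoods,\\ and the directed cages of girth four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Seymour's second neighborhood conjecture, proved in 2026, provides in every oriented digraph a vertex with at least as many second out-neighbors as out-neighbors. We prove an inverse theorem. If a strongly connected oriented digraph on $n$ vertices has connectivity at most $n/3$, and no vertex satisfies Seymour's inequality strictly in the digraph or in its reverse, then the vertices can be partitioned along a power of a directed cycle. The constant $1/3$ is best possible. As a consequence, we determine all extremal digraphs for the triangle case of the Behzad--Chartrand--Wall problem: a digraph on $3d+1$ vertices with all in- and out-degrees at least $d$ has girth at least four if and only if it is an iterated substitution of the circulants $C_{3r+1}^r$.
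\end{abstract}

\section{Introduction}
All digraphs in this paper are finite and nonempty. A digraph is \textit{oriented} if it has no loops and no two opposite arcs. For a set $X$ of vertices, $N^+(X)$ is the set of vertices outside $X$ that receive an arc from $X$, and $N^+[X]=X\cup N^+(X)$. For a vertex $v$, let
\begin{align*}
N^+(v)&=N^+(\{v\}), & d^+(v)&=|N^+(v)|,\\
N^{++}(v)&=N^+(N^+[v]), & d^{++}(v)&=|N^{++}(v)|.
\end{align*}
Thus $N^{++}(v)$ consists of the vertices at distance exactly two from $v$. The same symbols with minus signs refer to the reverse digraph. A subscript $S$, as in $d_S^+(v)$, refers to the subdigraph $D[S]$ induced on $S$. We say that $v$ \textit{dominates} $X$ if $X\subseteq N^+(v)$, and that $v$ is a \textit{Seymour vertex} if $d^{++}(v)\ge d^+(v)$.

Seymour conjectured that every oriented digraph has such a vertex (see~\cite{DL}). Fisher~\cite{Fisher} proved this for tournaments, and Havet and Thomass\'e~\cite{HT} found a second proof of that case. For general oriented digraphs, Chen, Shen and Yuster~\cite{CSY} found a vertex with $d^{++}(v)\ge0.657298\,d^+(v)$, and Huang and Peng~\cite{HP} raised the constant to $0.715538$. The conjecture was settled by OpenAI in 2026. Further proofs are due to Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT} and to Chang, Feng and Zhao~\cite{CFZ}.

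\begin{theorem}[\cite{OpenAI}]\label{snc}
Every oriented digraph has a Seymour vertex.
\end{theorem}

Much of the interest in this statement comes from short cycles. If there is no directed triangle, then $N^+(v)$, $N^{++}(v)$ and $N^-(v)$ are disjoint. So by Theorem~\ref{snc}, an oriented digraph with no directed triangle and with all in- and out-degrees at least $d$ has at least $3d+1$ vertices. This is the triangle case of a 1970 conjecture of Behzad, Chartrand and Wall~\cite{BCW} on \textit{directed cages}, the smallest regular digraphs of given degree and girth.

We determine the structure behind equality in these two results. Call an oriented digraph \textit{critical} if
\[
d^{++}(v)\le d^+(v)\quad\text{and}\quad d^{--}(v)\le d^-(v)\qquad\text{for every vertex }v.
\]
Regular tournaments are critical. So is the cycle power $C_m^r$ for $m>2r$, which has vertex set $\Z_m$ and arcs from $i$ to $i+1,\dots,i+r$. Guo, Kang and Zwaneveld~\cite{GKZ} studied the closely related digraphs with $d^{++}(v)=d^+(v)$ for all $v$. They built examples from lexicographic products and characterized those that are Cayley digraphs of abelian groups. In that setting the question is one about small sumsets, and the inverse theorems of Vosper~\cite{Vosper} and Kemperman~\cite{Kemperman} supply an arithmetic progression. Our main result finds the corresponding cyclic structure without any symmetry or regularity assumption. As usual, the \textit{connectivity} is the least number of vertices whose removal destroys strong connectivity. It is at most the minimum out-degree.

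\begin{theorem}\label{main}
Let $D$ be a strongly connected critical digraph with $n\ge3$ vertices and connectivity $\kappa\le n/3$. Then there are integers $r\ge1$ and $m\ge3r$, and a partition of $V(D)$ into nonempty sets $B_i$, $i\in\Z_m$, such that for every $i$:
\begin{enumerate}
\item[(i)] $N^+(B_i)=B_{i+1}\cup\dots\cup B_{i+r}$ and $N^-(B_i)=B_{i-r}\cup\dots\cup B_{i-1}$, and both sets have exactly $\kappa$ vertices;
\item[(ii)] some vertex of $B_i$ dominates $N^+(B_i)$;
\item[(iii)] $D[B_i]$ is critical.
\end{enumerate}
\end{theorem}

Write $C_m^r[D_0,\dots,D_{m-1}]$ for the digraph obtained from $C_m^r$ by replacing each vertex $i$ with a digraph $D_i$, and each arc $(i,j)$ with all arcs from $D_i$ to $D_j$. By (i), $D$ is a spanning subdigraph of such a substitution, and $|B_{i+r}|=|B_i|$. Every choice of $r$, $m\ge3r$ and part sizes with this property occurs, as one sees by taking the $D_i$ to have no arcs. The constant $1/3$ cannot be increased (see Section~\ref{sec_remarks}).

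For the Behzad--Chartrand--Wall problem we obtain a complete classification. The original extremal example is $C_{3d+1}^d$. Bondy~\cite{Bondy} observed that lexicographic products give others, and Razborov~\cite{Razborov} described a general family of iterated constructions. Let $\F_0$ consist of the one-vertex digraph. For $d\ge1$, let $\F_d$ consist of all digraphs
\[
C_{3r+1}^r[D_0,\dots,D_{3r}],\qquad r\ge1,\quad D_0,\dots,D_{3r}\in\F_t,\quad (3r+1)(3t+1)=3d+1.
\]

\begin{theorem}\label{cages}
Let $D$ be an oriented digraph on $3d+1$ vertices with all in- and out-degrees at least $d$. Then $D$ has no directed triangle if and only if it is isomorphic to a member of $\F_d$. In particular, for $d\ge1$, the $d$-regular directed cages of girth four are exactly the members of $\F_d$.
\end{theorem}

Like Hamidoune's work on vertex-transitive digraphs and sumsets~\cite{Ham81,Ham96}, our proof studies minimum vertex cuts by means of submodularity. There, a group moves one minimum cut to many others. Our main step is to show that in a critical digraph the map $T\mapsto N^+(T)$ does this job. Section~\ref{sec_cuts} proves that this map permutes the minimum cuts, and breaks it into smaller steps. Section~\ref{sec_proof} follows these steps around the digraph to prove both theorems. Section~\ref{sec_remarks} discusses sharpness and the Caccetta--H\"aggkvist conjecture, which we do not resolve.

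\section{Reduction to minimum cuts}\label{sec_cuts}
\subsection{Locating Seymour vertices}
We need two refinements of Theorem~\ref{snc}. The first comes from its standard linear programming dual, the form in which Fisher~\cite{Fisher} treated tournaments.

\begin{lemma}\label{closed}
Let $G$ be an oriented digraph with $d^{++}(v)\le d^+(v)$ for all $v$. Then there is a nonempty set $K$ of Seymour vertices such that no arc leaves $N^+[K]$.
\end{lemma}
\begin{proof}
Given positive integer weights $w$, replace each vertex $v$ by $w(v)$ nonadjacent copies. Theorem~\ref{snc} yields a vertex $v$ with $w(N^{++}(v))\ge w(N^+(v))$. By scaling and continuity, such a vertex exists for all nonnegative real weights. The minimax theorem then gives a probability distribution $\mu$ on $V(G)$ with $\mu(N^{--}(x))\ge\mu(N^-(x))$ for every $x$. In the identity
\[
\sum_v\mu(v)\bigl(d^{++}(v)-d^+(v)\bigr)=\sum_x\bigl(\mu(N^{--}(x))-\mu(N^-(x))\bigr),
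\]
the terms on the left are nonpositive and those on the right are nonnegative, so they all vanish. Hence the support $K$ of $\mu$ consists of Seymour vertices. If $x\notin N^+[K]$, then $\mu(N^-(x))=0$, and so $\mu(N^{--}(x))=0$. Thus $x$ receives no arc from $N^+[K]$.
\end{proof}

The second refinement lets us avoid one prescribed vertex. For tournaments it is due to Havet and Thomass\'e~\cite{HT}. The general case is announced without proof at the end of~\cite{BCCT}, and we derive it from the main inequality of that paper. For an oriented digraph $G$, put $b(X)=|N^+(X)|$. An \textit{extension} of $G$ is a family of vertex sets $(H_v)_{v\in V(G)}$ such that $N^+[v]\subseteq H_v$ for all $v$, and no distinct $u,v$ satisfy both $u\in H_v$ and $v\in H_u$.

\begin{theorem}[\cite{BCCT}, Theorem~1 and the preceding overview]\label{residual}
Let $(H_v)$ be an extension of $G$ that minimizes $\sum_v b(H_v)$, and let $L_v=\bigcap_{u\in N^-[v]}H_u$. Then $v\in L_v$, the family $(N^+[L_v])$ is an extension, and $\sum_v b(L_v)\le\sum_v b(H_v)$.
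\end{theorem}

\begin{lemma}\label{second}
If $(z,x)$ is an arc of an oriented digraph $G$, then $G$ has a Seymour vertex other than $z$.
\end{lemma}
\begin{proof}
Take a counterexample with as few arcs as possible. Deleting an arc out of $z$ cannot turn another vertex into a Seymour vertex, so $N^+(z)=\{x\}$. We first use Seacrest's arc deletion argument~\cite{Seacrest} (see also~\cite{HP,OpenAI}) to show that
\begin{equation}\label{concave}
b(N^+[S])<b(S)\qquad\text{whenever }\emptyset\ne S\subseteq V(G)\sm\{z\}.
\end{equation}
Let $T=N^+(S)$. This set is nonempty, since otherwise $G[S]$ would have no Seymour vertex. For $Q\subseteq T$, put $f(Q)=|N^+[Q]\sm S|-2|Q|$. Then $f(\emptyset)=0$ and $f(T)=b(N^+[S])-b(S)$. If \eqref{concave} fails, $f$ therefore has a minimizer $Q\ne T$.

Delete all arcs from $S$ to $T\sm Q$. At least one arc is deleted, and $(z,x)$ is kept. Vertices outside $S$ keep their out-neighbors and gain no second out-neighbors. Suppose that $v\in S$ loses the set $Y$ of out-neighbors. Before the deletion, $v$ reached all of $N^+[Y]$ within two steps. Afterwards, everything it reaches within two steps lies in $S\cup N^+[Q]$. So $d^+(v)+d^{++}(v)$ drops by at least
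\[
\bigl|N^+[Y]\sm(S\cup N^+[Q])\bigr|=f(Q\cup Y)-f(Q)+2|Y|\ge2|Y|,
\]
while $d^+(v)$ drops by $|Y|$. Thus $v$ is still not a Seymour vertex. We have found a smaller counterexample, and this contradiction proves \eqref{concave}.

Now take $H_v$ and $L_v$ from Theorem~\ref{residual}. Define
\[
H'_z=\{z,x\},\qquad H'_v=N^+[L_v\sm\{z\}]\quad(v\ne z).
\]
Since $N^+[v]\subseteq H'_v\subseteq N^+[L_v]$ for all $v$, this is an extension. For $v\ne z$, inequality \eqref{concave} gives
\[
b(H'_v)\le b(L_v\sm\{z\})-1\le b(L_v),
\]
and it gives $b(H'_v)\le b(L_v)-1$ if $z\notin L_v$. The latter case includes all $d^+(x)+1$ vertices $v\in N^+[x]$, because for them $L_v\subseteq H_x$, and $z\notin H_x$. Finally, $b(H'_z)=d^+(x)$. Summing, we get $\sum_v b(H'_v)<\sum_v b(L_v)\le\sum_v b(H_v)$, contrary to the choice of $(H_v)$.
\end{proof}

\subsection{Neighborhoods of a minimum cut}
For the rest of this section, $D$ is a strongly connected critical digraph with vertex set $V$, order $n\ge3$ and connectivity $\kappa$. The reverse of $D$ has the same properties, so each statement below has a reversed version.

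A \textit{separation} is a partition $(S,T,R)$ of $V$ in which $S$ and $R$ are nonempty and there is no arc from $S$ to $R$. The least possible value of $|T|$ is $\kappa\ge1$. If $|T|=\kappa$, we call the separation \textit{minimum} and call $T$ a \textit{cut}. For nonempty $X\subseteq V$, either $N^+[X]=V$ or $N^+(X)$ is the middle part of a separation. Hence
\begin{equation}\label{boundary}
|N^+(X)|\ge\kappa\qquad\text{whenever }1\le|X|\le n-\kappa.
\end{equation}
We will also use the fact that $|N^+(X)|=|N^+[X]|-|X|$ is a submodular function of $X$.

Consider a minimum separation $(S,T,R)$ with $|R|\ge\kappa$. For $Y\subseteq T$, write $Y^*=N^+(Y)\cap R$. As $N^+(S\cup Y)\subseteq(T\sm Y)\cup Y^*$, inequality \eqref{boundary} gives
\begin{equation}\label{hall}
|Y^*|\ge|Y|\qquad\text{for all }Y\subseteq T.
\end{equation}
Call $Y$ \textit{tight} if equality holds. If $Y_1$ and $Y_2$ are tight, then so is their union, since
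\[
|(Y_1\cup Y_2)^*|\le|Y_1^*|+|Y_2^*|-|(Y_1\cap Y_2)^*|\le|Y_1\cup Y_2|.
\]
For $v\in S$, write $T_v=N^+(v)\cap T$.

\begin{lemma}\label{step}
Let $(S,T,R)$ be a minimum separation with $|R|\ge\kappa$. Then:
\begin{enumerate}
\item[(a)] $d_S^{++}(v)\le|N^{++}(v)\cap S|\le d_S^+(v)$ for every $v\in S$;
\item[(b)] if $v$ is a Seymour vertex of $D[S]$, then $T_v$ is tight and $N^{++}(v)\cap T=\emptyset$;
\item[(c)] $|N^+(T)\cap R|=\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in S$ we have $N^{++}(v)\cap R=T_v^*$. Since $D$ is critical,
\[
|N^{++}(v)\cap S|+|N^{++}(v)\cap T|+|T_v^*|=d^{++}(v)\le d^+(v)=d_S^+(v)+|T_v|.
\]
Together with \eqref{hall}, this proves (a) and (b).

By (a), Lemma~\ref{closed} applies to $D[S]$. Let $K$ be the set it provides, and let $S_0=N^+[K]\cap S$. No arc goes from $S_0$ to $S\sm S_0$, so $N^+(S_0)\subseteq T$, and \eqref{boundary} forces $N^+(S_0)=T$. Thus each vertex of $T$ is within distance two of some $v\in K$, and by (b) it belongs to $T_v$. So $T=\bigcup_{v\in K}T_v$ is a union of tight sets, which proves (c).
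\end{proof}

The next lemma is the main step. It rules out all arcs from the cut back to~$S$.

\begin{lemma}\label{noback}
Let $(S,T,R)$ be a minimum separation with $|R|\ge\kappa$. Then some vertex of $S$ dominates $T$, and there is no arc from $T$ to $S$. Consequently $N^+(T)\subseteq R$ and $|N^+(T)|=\kappa$.
\end{lemma}
\begin{proof}
The last sentence follows from the rest by Lemma~\ref{step}(c). We prove the rest by induction on $|S|$.

\textit{Case 1: every Seymour vertex of $D[S]$ dominates $T$.} A dominating vertex exists by Theorem~\ref{snc}. Suppose that some $z\in T$ has an out-neighbor in $S$. Form $G$ from $D[S\cup\{z\}]$ by replacing each vertex of $S$ with two nonadjacent copies, and consider a copy of $v\in S$.

If $(v,z)$ is an arc, the copy has out-degree $2d_S^+(v)+1$ in $G$. Its second out-neighbors are copies of vertices in $N^{++}(v)\cap S$, so there are at most $2d_S^+(v)$ of them by Lemma~\ref{step}(a). If $(v,z)$ is not an arc, then $v$ is not a Seymour vertex of $D[S]$. The copy then has out-degree $2d_S^+(v)$, and at most $2d_S^{++}(v)+1\le2d_S^+(v)-1$ second out-neighbors. Hence $G$ has no Seymour vertex other than $z$, contrary to Lemma~\ref{second}.

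\textit{Case 2: some Seymour vertex $v$ of $D[S]$ does not dominate $T$.} Put $Y=T_v$ and $Z=T\sm Y\ne\emptyset$. By Lemma~\ref{step}(b), $|Y^*|=|Y|<\kappa\le|R|$. Therefore
\[
(S\cup Y,\ Z\cup Y^*,\ R\sm Y^*)
\]
is a minimum separation. Its first part contains $N^+[v]$, and so has more than $\kappa$ vertices. By the reversed version of Lemma~\ref{step}(c), exactly $\kappa$ vertices of $S\cup Y$ send an arc to $Z\cup Y^*$. By \eqref{hall}, these include all of $Y$. The others form the set $S_1=N^-(Z)\cap S$. Thus $|S_1|=\kappa-|Y|>0$. The set $S_2=S\sm S_1$ is also nonempty, as it contains $v$.

It follows that $(S_2,\ S_1\cup Y,\ Z\cup R)$ is a minimum separation. By induction, there is no arc from $S_1$ to $S_2$. Then $(S_1,\ T,\ S_2\cup R)$ is a minimum separation as well. By induction again, some vertex of $S_1$ dominates $T$, and there is no arc from $T$ to $S_1$. Finally, apply Lemma~\ref{step}(c) to this separation and to $(S,T,R)$. We get
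\[
|N^+(T)\cap(S_2\cup R)|=\kappa=|N^+(T)\cap R|,
\]
so there is no arc from $T$ to $S_2$ either.
\end{proof}

\subsection{Rotating a cut}
From now on we also assume that $n\ge3\kappa$.

\begin{lemma}\label{rotate}
The map $\sigma\colon T\mapsto N^+(T)$ is a permutation of the set of cuts, with inverse $T\mapsto N^-(T)$. For every cut $T$, the sets $T$, $\sigma T$ and $\sigma^2T$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $\mathcal T^+$ be the set of cuts $T$ with $|N^+(T)|=\kappa$, and define $\mathcal T^-$ in the same way using $N^-$. In a minimum separation $(S,T,R)$, one of $S$ and $R$ has at least $\kappa$ vertices. So by Lemma~\ref{noback} and its reversed version, every cut lies in $\mathcal T^+\cup\mathcal T^-$.

Let $T\in\mathcal T^+$ and $T'=N^+(T)$. Then $(T,\ T',\ V\sm(T\cup T'))$ is a minimum separation in which all three parts have at least $\kappa$ vertices. Lemma~\ref{noback} shows that $T'\in\mathcal T^+$ and that $N^+(T')$ avoids $T\cup T'$. Its reversed version shows that $N^-(T')=T$. Hence $\sigma$ maps the finite set $\mathcal T^+$ injectively into $\mathcal T^+\cap\mathcal T^-$. So $\sigma$ permutes $\mathcal T^+$, and $\mathcal T^+\subseteq\mathcal T^-$. By symmetry the two sets are equal, and the lemma follows.
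\end{proof}

For a cut $T$ and a set $Y\subseteq T$, define
\[
\Gamma_T(Y)=N^+(Y)\sm T=N^+(Y)\cap\sigma T.
\]
This is the set $Y^*$ for the minimum separation with first part $\sigma^{-1}T$ and middle part $T$, whose last part has $n-2\kappa\ge\kappa$ vertices. Therefore $|\Gamma_T(Y)|\ge|Y|$ by \eqref{hall}. We call $Y$ \textit{$T$-tight} when equality holds. The sets $\emptyset$ and $T$ are $T$-tight, and so is any union of $T$-tight sets. These sets give the intermediate positions between $T$ and $\sigma T$.

\begin{lemma}\label{chain}
Let $T$ be a cut.
\begin{enumerate}
\item[(a)] If $Y$ is nonempty and $T$-tight, then $P=(T\sm Y)\cup\Gamma_T(Y)$ is a cut, $N^+(Y)=P$, and some vertex of $Y$ dominates $P$.
\item[(b)] The $T$-tight sets form a chain under inclusion.
\item[(c)] The map $\Gamma_T$ is a bijection from the $T$-tight sets to the $\sigma T$-tight sets.
\item[(d)] For $Y$ and $P$ as in (a), the $P$-tight sets are the sets $Y'\sm Y$ for $T$-tight $Y'\supseteq Y$, and the sets $(T\sm Y)\cup\Gamma_T(Y')$ for $T$-tight $Y'\subseteq Y$.
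\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $N^+(Y)\subseteq P$ and $|P|=\kappa$. So $(Y,\ P,\ V\sm(Y\cup P))$ is a minimum separation whose last part has at least $\kappa$ vertices, and Lemma~\ref{noback} applies.

(b) Let $Y_1$ and $Y_2$ be nonempty $T$-tight sets, and let $Y$ be their union. By (a), some vertex of $Y$ dominates $\Gamma_T(Y)$. Say it lies in $Y_1$. Then $|Y_1|=|\Gamma_T(Y_1)|=|\Gamma_T(Y)|=|Y|$, so $Y_2\subseteq Y_1$.

(c) Take $Y$ and $P$ as in (a), and put $U=\Gamma_T(Y)$. Every vertex of $\sigma T\sm U$ has an in-neighbor in $T\sm Y$. Also, $\Gamma_{\sigma T}(U)\subseteq\sigma^2T$ is disjoint from $T\cup\sigma T$. So $\sigma P$ contains the disjoint union of $\sigma T\sm U$ and $\Gamma_{\sigma T}(U)$. Since $|\sigma P|=\kappa$ and $|\Gamma_{\sigma T}(U)|\ge|U|$, the set $U$ is $\sigma T$-tight, and
\begin{equation}\label{sigmaP}
\sigma P=(\sigma T\sm U)\cup\Gamma_{\sigma T}(U).
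\end{equation}
Thus $\Gamma_T$ sends $T$-tight sets to $\sigma T$-tight sets of the same size. It is injective by (b). The number of tight sets therefore never decreases along an orbit of $\sigma$. As the orbits are finite cycles, this number is constant on each of them, and $\Gamma_T$ is a bijection.

(d) By \eqref{sigmaP},
\begin{align*}
\Gamma_P(Z)&=\Gamma_T(Y\cup Z)\sm U &&\text{for }Z\subseteq T\sm Y,\\
\Gamma_P((T\sm Y)\cup Z)&=(\sigma T\sm U)\cup\Gamma_{\sigma T}(Z) &&\text{for }Z\subseteq U.
\end{align*}
In the first line, $Z$ is $P$-tight exactly when $Y\cup Z$ is $T$-tight. In the second, $(T\sm Y)\cup Z$ is $P$-tight exactly when $Z$ is $\sigma T$-tight. In particular, $T\sm Y$ is $P$-tight. By (b) for the cut $P$, every $P$-tight set is comparable with $T\sm Y$, so the two lines cover all of them. Now use (c).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cages}}\label{sec_proof}
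If $\emptyset=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_r=T$ are the tight sets of a cut $T$, we call $Y_1\sm Y_0,\dots,Y_r\sm Y_{r-1}$, in this order, the \textit{pieces} of $T$. They will be the parts of our partition.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a cut $T_0$, and let $r$ be its number of pieces. By Lemma~\ref{chain}(c), each cut $\sigma^kT_0$, $k\in\Z$, also has $r$ pieces. Denote them by $B_{kr+1},\dots,B_{kr+r}$, and put
\[
T_i=B_{i+1}\cup\dots\cup B_{i+r}\qquad(i\in\Z).
\]
Apply Lemma~\ref{chain} to $\sigma^kT_0$, with $Y$ the union of its first $j$ pieces. It shows that for $i=kr+j$, the set $T_i$ is a cut with pieces $B_{i+1},\dots,B_{i+r}$. Moreover, \eqref{sigmaP} shows that $\sigma T_i=T_{i+r}$.

Now $B_i$ is the first piece of $T_{i-1}$, and $B_{i+r}$ is the first piece of $\sigma T_{i-1}$. So parts (a) and (c) of Lemma~\ref{chain} give
\begin{equation}\label{outB}
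N^+(B_i)=T_i,\qquad\text{and some vertex of $B_i$ dominates $T_i$.}
\end{equation}
In particular, the set $T_{i-1}$ determines both $B_i$ and $T_i$. The sequence $(T_i)$ is periodic because $\sigma$ has finite order. If $m$ is its least period, then $B_{i+m}=B_i$, and $T_i=T_j$ only when $i\equiv j\pmod m$.

We next show that $B_0,\dots,B_{m-1}$ are pairwise disjoint. Suppose that $X=B_i\cap B_j$ is nonempty. By submodularity and \eqref{outB},
\[
|N^+(X)|+|N^+(B_i\cup B_j)|\le2\kappa.
\]
Since $|B_i\cup B_j|\le2\kappa\le n-\kappa$, both terms are at least $\kappa$ by \eqref{boundary}. Hence $P=N^+(X)$ is a cut. We claim that $P=T_i$. The same argument will give $P=T_j$, and so $i\equiv j\pmod m$.

Write $T=T_{i-1}$. By \eqref{outB}, $P\subseteq B_i\cup T_i\subseteq T\cup\sigma T$. Also $P\cap\sigma T=\Gamma_T(X)$ is nonempty. By Lemma~\ref{rotate}, submodularity and the reversed version of \eqref{boundary},
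\[
|N^-(P\cup\sigma T)|\le|N^-(P)|+|N^-(\sigma T)|-|N^-(P\cap\sigma T)|\le\kappa.
\]
Let $Y=T\sm P$, and let $Z$ be the set of vertices of $\sigma^{-1}T$ with no out-neighbor in $P\cap T$. Every vertex of $T$ has an out-neighbor in $\sigma T$, so $N^-(P\cup\sigma T)$ contains the disjoint sets $Y$ and $\sigma^{-1}T\sm Z$. Hence $|Y|\le|Z|$. On the other hand, $\Gamma_{\sigma^{-1}T}(Z)\subseteq Y$, and this set has at least $|Z|$ elements. So $Z$ is $\sigma^{-1}T$-tight with image $Y$, and $Y$ is $T$-tight by Lemma~\ref{chain}(c). As $Y\supseteq X$ is nonempty, it contains the first piece $B_i$ of $T$. Thus $P$ avoids $B_i$, so $P\subseteq T_i$. Both sets have size $\kappa$, and the claim follows.

By \eqref{outB}, no arc leaves $B_0\cup\dots\cup B_{m-1}$. Since $D$ is strongly connected, these sets partition $V(D)$. The cuts $T_0$, $T_r$ and $T_{2r}$ are pairwise disjoint by Lemma~\ref{rotate}, so $m\ge3r$. Statement \eqref{outB} gives (ii) and the assertion about $N^+(B_i)$ in (i). It also gives $N^-(B_i)\subseteq T_{i-r-1}$, and equality holds by the reversed version of \eqref{boundary}. Finally, (iii) follows from Lemma~\ref{step}(a) with $S=B_i$, applied in $D$ and in its reverse.
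\end{proof}

\begin{proof}[Proof of Theorem~\ref{cages}]
The digraph $C_{3r+1}^r$ has no closed walk of length one, two or three. So a substitution into it creates no directed triangle, and by induction the members of $\F_d$ have none. They have $3d+1$ vertices, and all their in- and out-degrees equal $r(3t+1)+t=d$. For $d\ge1$ they contain a directed cycle of length four.

For the converse we use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$ and suppose that $D$ has no directed triangle. Then $N^{++}(v)$ and $N^{--}(v)$ consist of vertices not adjacent to $v$, so
\[
d^{++}(v),\ d^{--}(v)\le3d-d^+(v)-d^-(v)\le d.
\]
Hence $D$ is critical. An oriented digraph with minimum out-degree or minimum in-degree at least $s$ has at least $2s+1$ vertices. If $D$ were not strongly connected, an initial and a terminal strong component would together have at least $4d+2$ vertices. So $D$ is strongly connected. Its connectivity $\kappa$ is at most $d$, because $(N^+[v],\ N^{++}(v),\ R)$ is a separation for a set $R\supseteq N^-(v)$.

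Take the partition given by Theorem~\ref{main}, and put $t=d-\kappa$, so that $0\le t<d$. If $m=3r$, the dominating vertices in $B_0$, $B_r$ and $B_{2r}$ form a directed triangle. Thus $m\ge3r+1$. By (i), all in- and out-degrees in $D[B_i]$ are at least $t$, and so $|B_i|\ge2t+1$. Any $3r$ consecutive parts contain $3\kappa$ vertices in total, which leaves
\[
3d+1-3\kappa=3t+1<2(2t+1)
\]
vertices for the other $m-3r$ parts. Consequently $m=3r+1$, and every part has exactly $3t+1$ vertices.

By induction, each $D[B_i]$ belongs to $\F_t$ and is therefore $t$-regular. Every vertex of $B_i$ then needs at least $d-t=\kappa$ out-neighbors outside $B_i$, so it dominates $B_{i+1}\cup\dots\cup B_{i+r}$. This means that $D=C_{3r+1}^r[D[B_0],\dots,D[B_{3r}]]$, a member of $\F_d$. The statement about cages follows, since no $d$-regular digraph of girth four has fewer than $3d+1$ vertices by Theorem~\ref{snc}.
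\end{proof}

\section{Concluding Remarks}\label{sec_remarks}
The out-neighborhoods of $C_{3d+1}^d$ are acyclic, whereas a member of $\F_d$ built with $t\ge1$ has a directed cycle inside an out-neighborhood. So Theorem~\ref{cages} tells us exactly when the original example of Behzad, Chartrand and Wall is the only one: the number $3d+1$ must have no factorization into two smaller numbers congruent to $1$ modulo $3$.

\begin{corollary}
For $d\ge1$, the $d$-regular directed cage of girth four is unique up to isomorphism if and only if $3d+1$ is a prime or a product of two primes congruent to $2$ modulo $3$.
\end{corollary}

The hypothesis $\kappa\le n/3$ in Theorem~\ref{main} cannot be relaxed to $\kappa\le n/3+1$, even if we only ask for (i) with $m\ge2r+1$. For odd $s\ge7$, substitute regular tournaments on sets $A_0,A_1,A_2$ of size $s$ into a directed triangle, and reverse one triangle $a_0a_1a_2$ with $a_j\in A_j$. The result is a regular tournament, hence is critical and strongly connected. The separation $(A_0\sm\{a_0\},\ A_1\cup\{a_0\},\ A_2)$ shows that $\kappa\le s+1$. In a tournament, (i) forces $m=2r+1$ and $\kappa=rn/m$, and all arcs between two parts point the same way. As $s+1<2n/5$, there would be three parts of size $s$. A part meeting both $A_j$ and $A_{j+1}$ would also contain $A_{j+2}\sm\{a_{j+2}\}$, and would be too large. So the parts would be the sets $A_j$, which the reversed triangle rules out.

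It would be interesting to describe the critical digraphs with $\kappa>n/3$, where cycle powers and arbitrary regular tournaments both appear. We also do not know whether Theorem~\ref{cages} has a stability version for degrees at least $(1/3-o(1))n$.

The principal open problem in this area asks for the same bound as Behzad, Chartrand and Wall with no condition on the in-degrees. Its triangle case reads as follows.

\begin{conjecture}[Caccetta and H\"aggkvist~\cite{CH}]\label{ch}
An oriented digraph with minimum out-degree at least $d$ and no directed triangle has at least $3d+1$ vertices.
\end{conjecture}

Our argument does not prove Conjecture~\ref{ch}, nor does it classify its extremal digraphs. The in-degrees are needed to make the digraph critical, and the reverse digraph is used again in Lemmas~\ref{noback} and~\ref{rotate}. By Theorem~\ref{cages}, however, any extremal digraph outside $\F_d$ must have a vertex of in-degree less than $d$. An inverse theorem that assumes only $d^{++}(v)\le d^+(v)$ would be a natural next step.

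\end{document}
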